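# Exponentially Long-Lived Field-Induced Super-Molecules of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that polar molecules dressed by a circularly polarized microwave and a static electric field form long-lived bound states (super-molecules) of any number $N$ of molecules. The result holds for bosons and fermions, in two and three dimensions. We keep all $3^N$ channels of the rotating-wave Hamiltonian and use neither the adiabatic approximation nor a pair potential. For each $N$, once the adiabatic parameter $\lambda$ is large enough, the lifetime is at least of order $e^{\gamma\lambda}$ in units of the inverse dressed-state splitting. The coefficient $\gamma>0$ does not depend on $N$, on the bound state, or on the loss at short range. The binding strength is tuned separately from $\lambda$, so the bound also covers weakly bound states near a potential resonance.

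---

Microwave shielding [1,2] has made dense gases of ultracold polar molecules stable enough to form self-bound droplets [3]. The molecules are placed in their highest dressed state, where the dipolar interaction produces a repulsive core. Outside the core the potential can have a shallow well, which binds molecules at large distances. Such a field-linked state [4] lies above the continua of all lower dressed states, and it is useful only if it decays slowly.

In Ref. [5], Huang *et al.* calculated microwave-induced dimers and bosonic trimers in two dimensions from an adiabatic pair potential. They estimated the dimer lifetime with the Landau-Zener formula and left larger clusters open. Dimers have since been observed to live for 8 ms [6], and two-body coupled-channel calculations indicate that much longer times are possible [7,8]. Trimers [9,10] and larger clusters [11] have been studied with adiabatic pair potentials, which contain no non-adiabatic decay. Moreover, the interaction is far from additive [12,13]. For three and four molecules, Ref. [12] finds that this also brings the lower channels closer, which should increase the loss. To our knowledge, no lifetime bound has been established for clusters of three or more molecules.

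In this paper we establish such a bound for every $N$. We use the field configuration of Gorshkov *et al.* [14], in which a static field cancels the first-order dipolar interaction, and tune slightly away from the cancellation. We first show that the remaining attraction binds clusters of every size. We then turn each of these bound states into an exponentially accurate stationary state of the full multichannel problem. Our method is optimal truncation of a perturbation series, which Hagedorn and Toloza [15] applied to a Born-Oppenheimer problem with one nuclear coordinate. Exponentially small widths are also known for analytic two-channel wells [16]. Here the interaction is singular, the state need not be close to harmonic, and the exponent is uniform in $N$.

We consider closed-shell molecules of mass $m$, moving in space or in the $x$-$y$ plane, and set $\hbar=1$. A static field along $z$ moves the level $|1,0\rangle$ out of resonance. This leaves the Stark states $|0\rangle=|0,0\rangle$ and $|e_\pm\rangle=|1,\pm1\rangle$. Their transition dipole is $d_t$, and their static dipoles are $\mu_0d_t$ and $\mu_ed_t$. We assume
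$$0<\mu_e<\mu_0,\qquad \mu_0+\mu_e<1 .$$
This holds for weak static fields, where $\mu_0\to0$ and $\mu_e/\mu_0\to3/10$.

The microwave couples $|0\rangle$ to $|e_+\rangle$ with Rabi frequency $\Omega$ and blue detuning $\Delta$. Let $\sigma_\pm=|0\rangle\langle e_\pm|$, $\hat\mu={\rm diag}(\mu_0,\mu_e,\mu_e)$ and $\Omega_e=\sqrt{\Delta^2+4\Omega^2}$. The rotating-wave Hamiltonian is [14]
$$H=\sum_i\Big[\frac{{\bf p}_i^2}{2m}+\Omega_eh_i\Big]+d_t^2\sum_{i<j}v_{ij},\tag{1}$$
$$\Omega_eh_i=-\Delta\sum_\pm|e_\pm\rangle\langle e_\pm|_i+\Omega(\sigma_{+i}+\sigma_{+i}^\dagger)-\tfrac12(\Omega_e-\Delta),$$
$$v_{ij}=a_{ij}\Big[\hat\mu_i\hat\mu_j-\tfrac12\sum_\pm(\sigma_{\pm i}^\dagger\sigma_{\pm j}+{\rm h.c.})\Big]-\tfrac32\Big[b_{ij}(\sigma_{-i}^\dagger\sigma_{+j}+\sigma_{-j}^\dagger\sigma_{+i})+{\rm h.c.}\Big].$$
Here $a=(1-3\cos^2\theta)/r^3$ and $b=\sin^2\theta\,e^{2i\phi}/r^3$ are functions of the relative position.

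Put $\tan2\alpha=2\Omega/\Delta$, $c=\cos\alpha$ and $s=\sin\alpha$. The eigenstates of $h_i$ are $|+\rangle=c|0\rangle+s|e_+\rangle$, $|-\rangle=c|e_+\rangle-s|0\rangle$ and $|e_-\rangle$, with eigenvalues $0$, $-1$ and $-c^2$. We define
$$r_0=(d_t^2/\Omega_e)^{1/3},\qquad \lambda=\sqrt{2m\Omega_er_0^2},\qquad \delta=\lambda^{-3/2},$$
write ${\bf r}_i=\lambda^{1/2}r_0{\bf x}_i$, and remove the center of mass. Then $H=\Omega_e\delta^2{\cal H}$, with
$${\cal H}=T+V/\delta+h/\delta^2 .\tag{2}$$
Here $T=-\sum_i\nabla_i^2$, $h=\sum_ih_i$, and $V=\sum_{i<j}v_{ij}$ is now evaluated at the ${\bf x}_i$.

To obtain the effective potential, let $\mu=c^2\mu_0+s^2\mu_e$, $\nu=\mu_0-\mu_e$ and $\epsilon=c^2s^2-\mu^2$. Direct evaluation gives
$$\begin{aligned}v_{12}|{+}{+}\rangle={}&-\epsilon a|{+}{+}\rangle-cs\,(\mu\nu+\tfrac12\cos2\alpha)\,a\,(|{-}{+}\rangle+|{+}{-}\rangle)+c^2s^2(1+\nu^2)\,a\,|{-}{-}\rangle\\&-\tfrac32c^2s\,b\,(|e_-,+\rangle+|+,e_-\rangle)+\tfrac32cs^2\,b\,(|e_-,-\rangle+|-,e_-\rangle).\end{aligned}$$
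Since $cs-\mu=c^2(\tan\alpha-\mu_0-\mu_e\tan^2\alpha)$, the coefficient $\epsilon$ has a simple zero at an angle $\alpha_0\in(0,\pi/4)$. We tune $\Omega/\Delta$ near this point so that
$$\epsilon=g\,\delta ,\tag{3}$$
with a fixed $g>0$.

Let $P$ project on $|{+}\cdots{+}\rangle$, and put $Q=1-P$, $G=Q(-h)^{-1}Q$ and $U=\sum_{i<j}a_{ij}$. The operator $\tilde V=V+\epsilon U$ satisfies $P\tilde VP=0$. The second-order energy $W$, defined by $P\tilde VG\tilde VP=WP$, is
$$W=\sum_i\big(\kappa_0A_i^2+\kappa_2|B_i|^2\big)+\sum_{i<j}\big(\zeta_0a_{ij}^2+\zeta_2|b_{ij}|^2\big),\tag{4}$$
where $A_i=\sum_{j\ne i}a_{ij}$, $B_i=\sum_{j\ne i}b_{ij}$, and
$$\kappa_0=c^2s^2(\mu\nu+\tfrac12\cos2\alpha)^2,\quad \kappa_2=\tfrac94c^2s^2,\quad \zeta_0=\tfrac12c^4s^4(1+\nu^2)^2,\quad \zeta_2=\frac{9c^2s^4}{2(1+c^2)} .$$
For $N=2$ this is the potential of Ref. [14]. For $N>2$ it includes three-body terms of the kind found in Refs. [13,17]. All four coefficients are positive near $\alpha_0$.

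Below, $C$ denotes constants that depend only on $\mu_0$ and $\mu_e$. Constants $C_N$ may also depend on $N$, $g$ and the chosen bound state. Let $x_{ij}=|{\bf x}_i-{\bf x}_j|$, and let $\rho$ be the smallest $x_{ij}$. Because $a^2+|b|^2\ge\frac25r^{-6}$, we have
$$CW\ge\sum_{i<j}x_{ij}^{-6}\ge\rho^{-6},\qquad |U|\le C_NW^{1/2}.\tag{5}$$
The effective Hamiltonian
$$K=T-gU+W$$
is therefore bounded below, and we define it by its quadratic form. We write $K_0$ for $K$ with the coefficients of $W$ taken at $\alpha_0$.

We first discuss binding. *For every $N\ge2$, for bosons or fermions, and in two or three dimensions, $K_0$ has a discrete eigenvalue below its continuum whenever $g$ exceeds a finite value $g_N$.*

To prove this, let ${\cal E}_N=\inf(W-U)$ for $N$ molecules, with ${\cal E}_1=0$. We show by induction that the infimum is attained and that
$${\cal E}_N<{\cal E}_N^\infty\equiv\min_{0<k<N}({\cal E}_k+{\cal E}_{N-k}).\tag{6}$$

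Take a minimizing cluster of $k$ molecules, $2\le k<N$, and let $\bar A$ be the average of its $A_i$. Stationarity under dilation gives $U=2W$. Also $U=k\bar A/2$ and $W>\kappa_0k\bar A^2$. Hence $4\kappa_0\bar A<1$. The same inequality holds for $k=1$, where $\bar A=0$.

Now place minimizing clusters of $k$ and $N-k$ molecules at a large distance $R$ in the $x$-$y$ plane, in the direction $\phi$. By Eq. (4), their interaction energy is
$$R^{-3}\Big[-k(N-k)\big(1-2\kappa_0\bar A-2\kappa_0\bar A'\big)+{\rm Re}(\beta_2e^{2i\phi})\Big]+O(R^{-4}),$$
where $\bar A'$ belongs to the second cluster and $\beta_2$ is a constant. The first term is strictly negative, and $\phi$ can be chosen so that the second is not positive. This proves Eq. (6).

By Eq. (5), configurations of bounded energy have $\rho$ bounded below. If their diameter diverges, a subsequence splits into two groups whose interaction tends to zero. The lower limit of $W-U$ at infinity is thus at least ${\cal E}_N^\infty$. A minimizing sequence must therefore be bounded, so ${\cal E}_N$ is attained and the induction is complete.

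Finally, rescaling lengths by $g^{-1/3}$ turns $K_0$ into $g^2(g^{-4/3}T+W-U)$. Its continuum starts at or above $g^2{\cal E}_N^\infty$. Take a trial function in a small ball around a minimizer. Its permuted copies have disjoint supports, so it can be symmetrized or antisymmetrized without changing its energy. For large $g$ this energy is below $g^2{\cal E}_N^\infty$, which proves the statement.

We now come to the lifetime, which is our main result.

*There is a $\gamma>0$, depending only on $\mu_0$ and $\mu_e$, with the following property. Fix $N$, the dimension, the statistics, $g$, and any discrete eigenvalue $E_0$ of $K_0$. For all $\lambda\ge\lambda_0(N,g,E_0)$, with the fields tuned as in Eq. (3), there are a real $E=E_0+O(\delta)$ and a normalized state $\Psi$ such that*
$$\big\|(H-\Omega_e\delta^2E)\Psi\big\|\le\Omega_e\,e^{-\gamma\lambda}.\tag{7}$$
*The state $\Psi$ has the required exchange symmetry and vanishes whenever two molecules are closer than $r_0$. Up to $O(\delta)$ in norm, it equals an eigenfunction of $K_0$ with energy $E_0$, multiplied by $|{+}\cdots{+}\rangle$.*

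To see what this means, let ${\cal U}(t)$ be any unitary or absorbing time evolution whose generator agrees with Eq. (1) on smooth states supported at distances $r_{ij}\ge r_0$. Differentiating $e^{i\Omega_e\delta^2Et}{\cal U}(t)\Psi$ and using $\|{\cal U}(t)\|\le1$ gives
$$|\langle\Psi|{\cal U}(t)|\Psi\rangle|\ge1-\Omega_et\,e^{-\gamma\lambda}.\tag{8}$$
This bounds all loss processes of the model together, including non-adiabatic transitions, break-up and reactions inside the core.

The proof has four steps. The first is to bound the interaction in terms of $W$, uniformly in $N$. Let $D^k$ denote the tensor of all $k$-th derivatives. We measure it in the Euclidean norm, using the operator norm on internal states. We claim that, at every configuration and for $k\ge1$,
$$\|G\tilde V\|+\|P\tilde V\|\le CW^{1/2},\tag{9}$$
$$|D^k\tilde V|+|D^kU|\le C^kk!\,W^{1/2+k/6},\qquad |D^kW|\le C^kk!\,W^{1+k/6}.\tag{10}$$

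For Eq. (9), split each one-molecule operator in $v_{ij}$ into its expectation value in $|+\rangle$ and a remainder $O$. Then $\tilde V$ consists of terms $O_i$ with coefficients $A_i$, $B_i$ or $B_i^*$, and terms $O_iO'_j$ with coefficients $a_{ij}$, $b_{ij}$ or $b_{ij}^*$. By Eq. (4), each list of coefficients has Euclidean norm at most $CW^{1/2}$.

With $Q_i=1-|+\rangle\langle+|_i$, we have $O_i=Q_iO_i+(1-Q_i)O_iQ_i$. Take unit vectors $\varphi$ and $\varphi'$ with exactly $l$ and $l'$ molecules outside $|+\rangle$. Then $\sum_i\|Q_i\varphi\|^2=l$ and $\sum_{i,j}\|Q_iQ_j\varphi\|^2=l^2$, and likewise for $\varphi'$. The Cauchy-Schwarz inequality gives
$$|\langle\varphi|\tilde V|\varphi'\rangle|\le C(l+l')W^{1/2}.$$
This matrix element vanishes unless $|l-l'|\le2$, and $G\le2/l$ in the sector $l\ge1$. Equation (9) follows.

For Eq. (10) we need a packing estimate. Consider $q\ge2$ points in a ball of radius $R$, and divide the ball into at most $q/2$ cells of diameter at most $CRq^{-1/3}$. At least half of the points share a cell with another point. Hence $q^3\le CR^6\sum x_{jk}^{-6}$, where the sum runs over pairs in the ball.

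Let $q_i(R)$ count the molecules within $R$ of molecule $i$, including $i$ itself. For fixed $j$, the sum of $1/q_i$ over all $i$ within $R$ of $j$ is at most $C$. Indeed, that ball is covered by $C$ sets of diameter $R$, and each set contributes at most 1. Dividing the packing estimate by $q_i$ and summing over $i$ gives $\sum_i(q_i-1)^2\le CR^6W$. Since $\sum_jx_{ij}^{-4}=4\int_\rho^\infty(q_i-1)R^{-5}dR$, Minkowski's inequality yields
$$\sum_i\Big(\sum_{j\ne i}x_{ij}^{-4}\Big)^2\le CW/\rho^2 .$$

A $k$-th derivative of a pair term is bounded by $C^kk!\,x_{ij}^{-3-k}$, because the term is analytic and homogeneous. It vanishes if it involves a third molecule. Therefore
$$|D^k\tilde V|^2\le(C^kk!)^2\sum_i\Big(\sum_{j\ne i}x_{ij}^{-3-k}\Big)^2\le(C^kk!)^2\,CW\rho^{-2k},$$
and the same holds for $U$. With Eq. (5), this is the first part of Eq. (10). The second part follows from the Leibniz rule, since $W$ is the squared norm of the vector $G^{1/2}\tilde V|{+}\cdots{+}\rangle$.

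The second step is to introduce norms that control both large momenta and close encounters. Let $\eta=1/100$ and, for integers $S\ge0$, define
$$M_S=[C_1(S+S_0)/\eta]^{3/2},\qquad w_S=(W+M_S^2)^{1/2},\qquad \|\varphi\|_S=\max_{0\le j\le S}\|w_S^{S-j}D^j\varphi\| .$$
The number $S_0\ge1$ is fixed below. By Eq. (10), we can choose $C_1\ge1$ independent of $N$ so that, for $w=w_S$ and $1\le k\le j\le S$,
$$\tbinom jk\big(|D^k\tilde V|+|D^kU|\big)\le\eta^kw^{1+k},\qquad \tbinom jk|D^kW|\le\eta^kw^{2+k},\qquad S|Dw|\le\eta w^2 .\tag{11}$$

Let ${\cal S}$ be the space of functions for which all these norms are finite. Such functions vanish at collisions faster than any power of $\rho$, so integration by parts produces no boundary terms.

If $(K-E)\varphi\in{\cal S}$, then $\varphi\in{\cal S}$. To see this, test the equation with $\min(w_0,R)^{2\ell}\varphi$. The gradient of the weight contributes a term of relative size $O(w_0^{2/3})$, which $W$ dominates at large $w_0$. Letting $R\to\infty$ shows, by induction, that $w_0^\ell\varphi\in L^2$ for every $\ell$. Interior elliptic estimates on balls of radius $\min(1,\rho)/4$ then bound all derivatives, at the cost of powers of $1/\rho$ only.

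Let $E$ lie in a bounded neighborhood of $E_0$, and put $L=T-gU-E$. The Leibniz rule and Eqs. (5) and (11) give
$$\|(gU+E)\varphi\|_S\le C_N\|\varphi\|_{S+1}\le C_NM_{S+2}^{-1}\|\varphi\|_{S+2}.$$
We fix $S_0$, depending on $N$, so that the last prefactor is at most $\eta$. We then have, for $\varphi\in{\cal S}$,
$$\|G\tilde V\varphi\|_S+\|P\tilde V\varphi\|_S\le C\|\varphi\|_{S+1},\qquad \|L\varphi\|_S\le C\|\varphi\|_{S+2}.\tag{12}$$
The first bound follows from the Leibniz rule and Eqs. (9) and (11). For the second, take $u=D^j\varphi$ and $\ell=S-j$. Two integrations by parts give
$$\|w^\ell Tu\|^2\le\|w^\ell D^2u\|^2+2\eta\|w^{\ell+1}Du\|\big(\|w^\ell Tu\|+\|w^\ell D^2u\|\big),$$
so $\|w^\ell Tu\|\le C\|\varphi\|_{S+2}$.

We also need the converse estimate
$$\|\varphi\|_S\le C\|(K-E)\varphi\|_{S-2}+Z_S^S\|\varphi\|,\qquad Z_S=M_S/\eta,\quad S\ge2 .\tag{13}$$
Put $f=(K-E)\varphi$, $z_j=\|w^{S-j}D^j\varphi\|$ and $z=\max_jz_j$. Then $(T+W)\varphi=f'$, with $\|f'\|_{S-2}\le\|f\|_{S-2}+\eta z$. For $0\le j<S$, apply $D^j$ to this equation and test it with $w^{2\ell}u$, where $u=D^j\varphi$ and $\ell=S-1-j$. The result is
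$$z_{j+1}^2+z_j^2-M_S^2\|w^\ell u\|^2\le4\eta z^2+e^3z\|f'\|_{S-2}.$$
By Eq. (11), the gradient of the weight and the derivatives of $W$ each contribute at most $2\eta z^2$. The last term follows from the Cauchy-Schwarz inequality and $(w_S/w_{S-2})^{S-2}\le e^3$. For $j=S-1$, one derivative is first moved from $f'$ to $u$.

Splitting space into the regions $w\ge Z_S$ and $w<Z_S$, and then using the Fourier transform, we find
$$M_S\|w^\ell u\|\le\eta z_j+\eta Z_S^{S-j}\|D^j\varphi\|\le2\eta z+\eta Z_S^S\|\varphi\| .$$
Since $4\eta+8\eta^2+e^3\eta<1/4$, maximizing over $j$ proves Eq. (13).

For later use, $(S+1+S_0)^{S+1}\le e^{S_0+1}(2e)^SS!$ implies
$$Z_{S+1}^{S+1}\le C_N\,\omega_S,\qquad \omega_S\equiv\Lambda^S(S!)^{3/2},$$
with $\Lambda$ independent of $N$. Thus $S_0$ enters only the prefactor.

The third step is to construct the perturbation series and bound its growth. The coefficients of $W$ differ from their values at $\alpha_0$ by a relative amount $O(\delta)$. By perturbation theory for quadratic forms [18], the eigenvalues of $K$ that arise from $E_0$, and their total spectral projector $\Pi$, move by $O(\delta)$. Let $X$ be the range of $\Pi$.

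For $E$ in a small fixed interval $I$ centered at $E_0$, the reduced resolvent ${\cal R}=(K-E)^{-1}(1-\Pi)$ has norm at most $C_N$. Applying Eq. (13) to a basis of eigenfunctions gives $\|\xi\|_{S+1}\le C_N\omega_S\|\xi\|$ for all $\xi\in X$. We identify scalar functions with their products with $|{+}\cdots{+}\rangle$.

For a normalized $\xi\in X$, set $\psi_0=\xi$, $\chi_0=G\tilde V\xi$ and $\chi_{-1}=0$. For $k\ge1$ define
$$\chi_k'=G(\tilde V\chi_{k-1}+L\chi_{k-2}),\quad f_k=P\tilde V\chi_k',\quad \psi_k=-{\cal R}f_k,\quad \chi_k=G\tilde V\psi_k+\chi_k'.\tag{14}$$
All of these functions belong to ${\cal S}$ and have the exchange symmetry of $\xi$.

Let $Y_{k,S}=\|\chi_{k-1}\|_{S+1}+\|\chi_{k-2}\|_{S+2}$. For $S\ge1$, Eq. (12) gives $\|\chi_k'\|_S+\|f_k\|_{S-1}\le CY_{k,S}$. In particular $\|\psi_k\|\le C_NY_{k,1}$. Applying Eq. (13) to $(K-E)\psi_k=-f_k+\Pi f_k$, and then Eq. (12) to $\chi_k$, we obtain
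$$\|\psi_k\|_{S+1}+\|\chi_k\|_S\le C_2Y_{k,S}+C_N\,\omega_SY_{k,1},\tag{15}$$
where $C_2$ is independent of $N$.

Choose a constant $\beta\ge\max(1,4C_2)\Lambda$, and define
$$\Theta_k=\sup_{S\ge2}\frac{\|\chi_k\|_S}{\beta^k\Lambda^S[(k+S)!]^{3/2}} .$$
Then $\Theta_0\le C_N$. For $S\ge2$ we have $S!\,(k+1)!/(k+S)!\le2/(k+2)$. Equation (15) therefore gives
$$\Theta_k\le\big(\tfrac12+C_Nk^{-3/2}\big)\max(\Theta_{k-1},\Theta_{k-2}).$$
The bracket is below 1 for all but finitely many $k$, so $\Theta_k\le C_N$. We conclude that, for all $k\ge0$ and $S\ge2$,
$$\|\psi_k\|_S+\|\chi_k\|_S\le C_N\,\beta^k\Lambda^S[(k+S)!]^{3/2}.\tag{16}$$
The size of the cluster and the spacing of its levels affect only the prefactor, and not the growth rate $\beta$.

The last step is to truncate the series. Put
$$\gamma=\beta^{-2/3},\qquad n=\lfloor\gamma\lambda\rfloor,\qquad \Phi=\sum_{k=0}^n\delta^k(\psi_k+\delta\chi_k).$$
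Since $\beta\delta\le n^{-3/2}$, Stirling's formula gives
$$(\beta\delta)^n[(n+2)!]^{3/2}\le Cn^4e^{-3n/2}.\tag{17}$$
Also, $(k+2)!/n^k\le C/n^2$ for $2\le k\le n$. Hence $\sum_{k=1}^n(\beta\delta)^k[(k+2)!]^{3/2}=O(\delta)$, and $\Phi=\xi+O(\delta)$.

We now insert $\Phi$ into ${\cal H}-E=L+\tilde V/\delta+h/\delta^2$. By Eq. (14), all intermediate orders cancel, leaving
$$({\cal H}-E)\Phi=[{\cal M}(E)-E]\xi+\delta^n\big(Q\tilde V\chi_n+L\chi_{n-1}+\delta L\chi_n\big).\tag{18}$$
Here ${\cal M}(E)\xi=K\xi+\sum_{k=1}^n\delta^k\Pi f_k$ defines a finite matrix on $X$.

Each order of ${\cal M}$ is a real linear combination of products of the symmetric operators $\tilde V$, $G$, $L$ and ${\cal R}$. The recursion generates each product and its reverse with the same coefficient. Thus ${\cal M}(E)$ is Hermitian for real $E$. It is continuous in $E$, by the resolvent identity and Eq. (13), and it equals $E_0+O(\delta)$ throughout $I$.

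By the intermediate value theorem, the lowest eigenvalue of ${\cal M}(E)$ equals $E$ for some $E=E_0+O(\delta)$. We choose this $E$ and take $\xi$ to be the corresponding eigenvector. The first term of Eq. (18) then vanishes. The second is at most $C_Nn^4e^{-3n/2}$ by Eqs. (16) and (17).

It remains to remove the core. Multiply $\Phi$ by a smooth symmetric cutoff that vanishes if some $r_{ij}\le r_0$ and equals 1 if all $r_{ij}\ge2r_0$. Its first two derivatives with respect to ${\bf x}$ are bounded by $C_N\lambda$. Wherever the cutoff differs from 1, Eq. (5) gives $w_S\ge1/(C_3\delta)$, with $C_3$ independent of $N$. We take $\beta\ge C_3\Lambda$ from the start.

Using Eq. (16) with $S=n-k+2$, the $k$-th term of $\Phi$ and its gradient have norm on this region at most
$$C_N\,\delta^k(C_3\delta)^{n-k}\beta^k\Lambda^{n-k}[(n+2)!]^{3/2}\le C_Nn^4e^{-3n/2}.$$
The commutator of the cutoff with $T$ therefore adds at most $C_N\lambda^6e^{-3n/2}$ to the residual, and the norm of $\Phi$ changes by an exponentially small amount. After normalization we obtain a state $\Psi$ with
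$$\|({\cal H}-E)\Psi\|\le C_N\lambda^6e^{-3\gamma\lambda/2}.$$
For large $\lambda$ the right side is below $e^{-\gamma\lambda}$. This proves Eq. (7).

These results separate binding from stability. With a microwave alone and fixed $\Omega/\Delta$, as in Ref. [5], $\lambda$ controls both the number of bound states and the adiabaticity, so working at the dimer threshold fixes the non-adiabatic loss. Here the limiting spectrum is set by $g$, while $\lambda$ remains free. Any bound state of $K_0$, however weakly bound, survives for a number of vibrational periods that grows exponentially with $\lambda$. Its size scales as $\lambda^{1/2}r_0$ and its binding energy as $\Omega_e\lambda^{-3}$. For orientation, SrO with $d_t\approx5.1$ Debye and $\Omega_e=2\pi\times30$ MHz has $r_0\approx50$ nm and $\lambda\approx40$.

The theorem is asymptotic. We have not evaluated $\gamma$ or $\lambda_0$, so it does not give a lifetime in seconds for a particular molecule. Although $\gamma$ is independent of $N$, the thresholds $g_N$ and $\lambda_0$ may grow with $N$, and we make no claim about the thermodynamic limit or about collisions between clusters. Equation (1) requires $\Omega_e$ to be small compared with the Stark splitting of the $J=1$ levels, which limits $\lambda$ for a given species. It also omits hyperfine structure, polarization errors and field noise.

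In summary, we have shown that a static field and a circular microwave bind polar molecules into super-molecules of every size, for either statistics. In the full multichannel rotating-wave model their lifetimes are at least exponentially long in $\lambda$, with one exponent that applies to dimers, trimers and all larger clusters.

---

[1] T. Karman and J. M. Hutson, Phys. Rev. Lett. **121**, 163401 (2018).

[2] L. Lassablière and G. Quéméner, Phys. Rev. Lett. **121**, 163402 (2018).

[3] S. Zhang *et al.*, Nature **651**, 601 (2026).

[4] A. V. Avdeenkov and J. L. Bohn, Phys. Rev. Lett. **90**, 043006 (2003).

[5] S.-J. Huang, Y.-T. Hsu, H. Lee, Y.-C. Chen, A. G. Volosniev, N. T. Zinner, and D.-W. Wang, Phys. Rev. A **85**, 055601 (2012).

[6] X.-Y. Chen *et al.*, Nature **626**, 283 (2024).

[7] F. Deng, X.-Y. Chen, X.-Y. Luo, W. Zhang, S. Yi, and T. Shi, arXiv:2405.13645.

[8] A. Schindewolf *et al.*, arXiv:2512.14511.

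[9] *Interaction-induced dimension reduction for bound states in microwave-shielded ultracold molecules*, arXiv:2511.09856.

[10] S. Singh and C. H. Greene, arXiv:2602.21433.

[11] W. Freitas, P. Giannakeas, and J. M. Rost, arXiv:2609.05344.

[12] F. Prieschl, A. Schindewolf, and R. E. Zillich, arXiv:2609.01940.

[13] H. Yang and T. Karman, arXiv:2610.41003.

[14] A. V. Gorshkov, P. Rabl, G. Pupillo, A. Micheli, P. Zoller, M. D. Lukin, and H. P. Büchler, Phys. Rev. Lett. **101**, 073201 (2008).

[15] G. A. Hagedorn and J. H. Toloza, *Exponentially accurate quasimodes for the time-independent Born-Oppenheimer approximation on a one-dimensional molecular system*, mp_arc 05-63 (2005).

[16] A. Grigis and A. Martinez, Anal. PDE **7**, 1027 (2014).

[17] H. P. Büchler, A. Micheli, and P. Zoller, Nature Phys. **3**, 726 (2007).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII, §4.
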